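\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IFp}{\mathbb{F}_p}
\newcommand{\OK}{\mathcal{O}_K}

\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\asize}{\mathsf{asize}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\weight}{\omega}

\title{On fixed-polynomial lower bounds for arithmetic circuits\\
with complex constants: a short proof}
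\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier, Perifel and de Verclos proved under the Generalised Riemann
Hypothesis (GRH) that, for every $k$, some polynomials with $0/1$ coefficients
computable in $\MA$ need arithmetic circuits larger than $O(n^k)$ over $\IC$.
They also obtained univariate examples with coefficients in $\PH$. We give a
short proof of both statements. It needs no algebraic geometry, no universal
circuit and no algorithm for Hilbert's Nullstellensatz. The constants of a
circuit are moved to a small prime field by minimising one real function and
taking a characteristic polynomial. The hard polynomial then comes from the
pigeonhole principle.
\end{abstract}

\section{Introduction}

For some forty years, the $\Omega(n\log n)$ bound of Baur and
Strassen~\cite{BS83} was the record for general arithmetic circuits computing
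an explicit polynomial in $n$ variables and of polynomial degree. Much larger
bounds were available when the polynomial did not have to be explicit. In
particular, the work of Strassen~\cite{Str74}, Lipton~\cite{Lip75} and
Schnorr~\cite{Sch78} gives, for every $k$, univariate polynomials with $0/1$
coefficients and of degree $n^{O(1)}$ that have no circuits of size $n^k$ over
$\IC$.

How hard is it to compute the coefficients of such polynomials? For Boolean
functions, Kannan~\cite{Kan82} answered the analogous question by having the
polynomial hierarchy search for the first truth table that no small circuit
produces. Jansen and Santhanam~\cite{JS12} proved lower bounds in this spirit
for arithmetic circuits over $\IZ$. Over $\IC$ there is an obstacle: a circuit
with arbitrary constants has no finite description.

Fournier, Perifel and de Verclos~\cite[Section~3]{FPV13} overcame it under GRH.
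They obtained hard univariate polynomials with coefficients in $\PH$, and
deduced hard $n$-variate polynomials with coefficients in $\MA$. Their proof
handles the constants three times, each time with a different tool. Schnorr's
universal polynomial and a consequence of B\'ezout's theorem due to Hrube\v{s}
and Yehudayoff~\cite{HY11} show that a hard polynomial exists. Koiran's theorem
on Hilbert's Nullstellensatz~\cite{Koi96} allows one to be recognised in $\PH$.
B\"urgisser's theorem on the Boolean parts of Valiant's
classes~\cite[Chapter~4]{Bur00} brings $\PH$ down to $\MA$. The last two
results rest in turn on effective elimination theory.

We prove both statements in full (Theorem~\ref{thm:ph} and
Corollary~\ref{cor:ma}) with none of these tools. Two things make the proof
short. The first is that the constants need to be handled only once. If a $0/1$
polynomial has a small circuit over $\IC$, then it has one modulo a prime of
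polynomial length (Proposition~\ref{prop:transfer}). Such circuits are short
binary words, so Kannan's argument applies to them. We never have to decide
whether a system is solvable over $\IC$, nor to control the primes at which an
unsolvable system acquires a solution. The second is that this proposition has
a direct proof. The correct constants are the minima of a sum of squares, and
adding high powers of the unknowns to that sum turns its critical points into
eigenvalues of explicit matrices. We quote only two classical theorems, on
which the original proof also depends: the prime ideal theorem under GRH, and
the Boolean collapse caused by small circuits for the permanent.

The ingredients have precedents. As a statement,
Proposition~\ref{prop:transfer} is essentially due to B\"urgisser~\cite{Bur00},
after Koiran~\cite{Koi96}, and the use of GRH to find a small prime is theirs.
The perturbation in Lemma~\ref{lem:real} comes from the critical point method
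of real algebraic geometry~\cite{BPR06}; our version is closest to that of
Hanzon and Jibetean~\cite{HJ03}. Keeping the extreme coefficient in the
perturbation parameter is a device of Canny~\cite{Can90}. Diagonalisation
against truncated circuits modulo an integer is used, for circuits over $\IZ$,
by Chukhin, Gajulapalli, Golovnev and Mihajlin~\cite{CGGM26}. The case
distinction in Corollary~\ref{cor:ma} is the one of~\cite{FPV13}. What we
contribute is the shorter route through these ideas.

Several recent results bear on the question. Hilbert's Nullstellensatz is now
known to lie in the counting hierarchy unconditionally~\cite{AGS26}, but the
argument of~\cite{FPV13} needs it in $\PH$. Superpolynomial lower bounds for
the permanent have been announced by Anthropic and by OpenAI; we know these
proofs only at second hand (see~\cite{ADGS26}) and do not use them. They would
give Corollary~\ref{cor:ma}, even with coefficients in $\P$, at the price of
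separating $\VP$ from $\VNP$. They do not by themselves supply the univariate
polynomials of Theorem~\ref{thm:ph}. Proofs of the Riemann hypothesis for
Dedekind zeta functions have been announced as well (see~\cite{ADGS26,ERH26}).
We keep it as a hypothesis, as in~\cite{FPV13}; if they are correct, everything
below is unconditional. The further results of~\cite{FPV13}, on evaluation in
$\AM$ and on uniform $\VNP$, are not treated here.

Section~\ref{sec:prelim} fixes the notation and states the two quoted theorems.
Section~\ref{sec:constants} removes the complex constants, and
Section~\ref{sec:hard} constructs the hard polynomials.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Arithmetic circuits}

A circuit over a commutative ring $R$ starts from variables and elements of $R$
and combines them with binary $+$ and $\times$ gates. It computes a formal
polynomial, and its size is its number of vertices. We write
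$(P_n)\in\asize_\IC(n^k)$ when $P_n$ has circuits of size $O(n^k)$ over $\IC$.
There is no restriction on the constants or on the degrees of the gates.

The \emph{weight} $\weight(P)$ of an integer polynomial is the $\ell_1$ norm of
its coefficient vector. It is subadditive and submultiplicative. Consequently,
the weight of a determinant is at most the product, over the rows, of the total
weight of the row. Logarithms are in base~$2$.

\subsubsection*{Boolean classes}

A family $(P_n)$ of polynomials with $0/1$ coefficients has its
\emph{coefficients in} a class $\mathcal C$ if the language
$\{(1^n,e) : \text{the monomial $x^e$ occurs in $P_n$}\}$ belongs to
$\mathcal C$. The permanent of an $r\times r$ matrix of variables is denoted by
$\per_r$.

\begin{thm}[Valiant~\cite{Val79}; Toda~\cite{Tod91}; Lund, Fortnow, Karloff and
Nisan~\cite{LFKN92}]\label{thm:collapse}
If the permanent of $0/1$ matrices has Boolean circuits of polynomial size,
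then $\PH\subseteq\P^{\sharpP}=\MA$.
\end{thm}

\subsubsection*{Prime ideals}

As in~\cite{Koi96,Bur00,FPV13}, GRH refers to the Dedekind zeta functions of
number fields. It is used only through the following form of the prime ideal
theorem, which is the effective Chebotarev theorem for a trivial extension.

\begin{thm}[Lagarias and Odlyzko~\cite{LO77}; see~{\cite[Th\'eor\`eme~4]{Ser81}}]
\label{thm:primes}
Under GRH, if $K$ is a number field of degree $D$ and discriminant $\Delta$,
then for $x\geq2$ the number of prime ideals of $\OK$ of norm at most $x$ is
\[
\mathrm{Li}(x)+O\bigl(\sqrt{x}\,(\log|\Delta|+D\log x)\bigr),
\]
with an absolute implied constant.
\end{thm}

\section{Elimination of complex constants}\label{sec:constants}

We first find algebraic constants of controlled size, and then reduce them
modulo a prime.

\subsubsection*{From real numbers to algebraic numbers}

\begin{lem}\label{lem:real}
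Let $g\in\IZ[y_1,\dots,y_m]$ be nonnegative on $\IR^m$ and have a real zero.
Suppose that $\deg g\leq d$ with $d$ odd, and that $\weight(g)\leq w$ with
$w\geq1$. Then $g$ has a real zero each of whose coordinates is a root of a
nonzero integer polynomial of degree at most $N=d^m$ and weight at most
$H=(2dw)^{mdN}$.
\end{lem}

\begin{proof}
Put $\rho(y)=\frac1{d+1}\sum_i y_i^{d+1}$ and let $z$ be a real zero of $g$.
For $t>0$, the function $tg+\rho$ tends to $+\infty$ at infinity, so it attains
its minimum on $\IR^m$ at some point $y(t)$. Comparison with $z$ gives
\[
t\,g(y(t))+\rho(y(t))\leq\rho(z).
\]
Thus $y(t)$ is bounded and $g(y(t))\to0$ as $t\to\infty$. Along some sequence
$t\to\infty$, the points $y(t)$ therefore converge to a real zero $\alpha$ of
$g$. We show that $\alpha$ has the required property.

Since the gradient vanishes at a minimum, the point $(T,y)=(t,y(t))$ satisfies
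\begin{equation}\label{eq:critical}
y_i^{\,d}=-T\,\partial_i g(y)\qquad(1\leq i\leq m).
\end{equation}
Read these equations from left to right as rewriting rules. One application to
a monomial lowers its total degree in $y$, and multiplies its weight by at most
$dw$. No rule applies to the set $B$ of the $N$ monomials in $y$ whose
exponents are all less than $d$.

Fix $j$. For $b\in B$, the monomial $y_jb$ has degree at most $md$. Apply one
rule to each monomial that admits one, and repeat. After at most $md$ rounds we
obtain a relation
\[
y_j\,b=\sum_{b'\in B}M_{b,b'}(T)\,b',
\qquad M_{b,b'}\in\IZ[T],\qquad
\sum_{b'\in B}\weight(M_{b,b'})\leq(dw)^{md},
\]
valid wherever~\eqref{eq:critical} holds. The vector $(b(y(t)))_{b\in B}$ is
nonzero because $1\in B$, so it is an eigenvector of $M(t)$ with eigenvalue
$y_j(t)$. Hence $\chi(t,y_j(t))=0$, where
\[
\chi(T,X)=\det\bigl(X\cdot I-M(T)\bigr)\in\IZ[T,X].
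\]
This polynomial is monic of degree $N$ in $X$, and its weight is at most
$(1+(dw)^{md})^N\leq H$. Let $T^E h(X)$, with $h\neq0$, be its leading term in
$T$. Dividing $\chi(t,y_j(t))=0$ by $t^E$ and passing to the limit along our
sequence gives $h(\alpha_j)=0$.
\end{proof}

\subsubsection*{From algebraic numbers to a prime field}

\begin{lem}\label{lem:prime}
Assume GRH. Suppose that each of $\alpha_1,\dots,\alpha_m\in\IC$ is a root of a
nonzero integer polynomial of degree at most $N$ and weight at most $H$, where
$H\geq2$. If $\lambda\geq4mN^{m+1}\log H$ and $\lambda$ exceeds an absolute
constant, then there is a ring homomorphism
$\IZ[\alpha_1,\dots,\alpha_m]\to\IFp$ for some prime $p$ with
$\lambda<p\leq\lambda^3$.
\end{lem}

\begin{proof}
Let $a_j$ be the leading coefficient of the polynomial given for $\alpha_j$,
and put $a=a_1\cdots a_m$. Then $\beta_j=a_j\alpha_j$ is an algebraic integer.
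By Cauchy's bound on roots, its conjugates have modulus at most $H$.

The field $K=\IQ(\beta_1,\dots,\beta_m)$ is spanned over $\IQ$ by the monomials
in the $\beta_j$ with all exponents less than $N$. Choose a basis
$b_1,\dots,b_D$ among them, so that $D\leq N^m\leq\lambda$. The discriminant
$\Delta$ of $K$ divides the nonzero integer $\det(\sigma_i(b_l))^2$, where the
$\sigma_i$ are the embeddings of $K$ in $\IC$. Therefore
\[
\log|\Delta|\leq 2D\log\bigl(DH^{mN}\bigr)\leq\lambda .
\]

Take $x=\lambda^3$. By Theorem~\ref{thm:primes}, there are
$\Omega(\lambda^3/\log\lambda)$ prime ideals of norm at most $x$. At most
$D\sqrt x\leq\lambda^{5/2}$ of them lie above a prime $p\leq\sqrt x$, and at
most $D\log|a|\leq\lambda$ of them lie above a prime dividing $a$. So one of
them, say $\mathfrak p$, lies above a prime $p>\sqrt x$ that does not divide
$a$. Its norm is a power of $p$ and is at most $x<p^2$, so it equals $p$. The
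map $\OK\to\OK/\mathfrak p=\IFp$ sends $a$ to a unit. It thus extends to
$\OK[1/a]$, which contains every $\alpha_j$.
\end{proof}

\subsubsection*{Circuits modulo a small prime}

\begin{prop}\label{prop:transfer}
Assume GRH. Let $f$ be a polynomial with $0/1$ coefficients, in any number of
variables, that has a circuit of size at most $s$ over $\IC$. Then, for some
prime $p$ with $2^s<p\leq2^{O(s^3)}$, the reduction of $f$ modulo $p$ has a
circuit of size at most $8s$ over $\IFp$.
\end{prop}

\begin{proof}
Computing real and imaginary parts separately gives a circuit for $f$ over
$\IR$ of size at most $m=8s$. Replace its constants by distinct unknowns taken
from $y_1,\dots,y_m$. The resulting circuit computes some $F\in\IZ[x,y]$. By
induction along the circuit, $\deg F\leq2^m$ and $\weight(F)\leq2^{2^m}$. Each
monomial of $f$ is the $x$-part of a monomial of $F$, so
$\weight(f)\leq\weight(F)$. Write
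\[
F(x,y)-f(x)=\sum_e F_e(y)\,x^e
\qquad\text{and}\qquad
g(y)=\sum_e F_e(y)^2 .
\]
The original real constants give a zero of $g$. Moreover $\deg g\leq2^{m+1}$
and $\weight(g)\leq\weight(F-f)^2\leq4\cdot2^{2^{m+1}}$.

Lemma~\ref{lem:real} yields a real zero $\alpha$ of $g$, with $N$ and $\log H$
both at most $2^{O(s^2)}$. Since $\alpha$ is real, every $F_e(\alpha)$
vanishes, that is, $F(x,\alpha)=f(x)$. Now apply Lemma~\ref{lem:prime} with
$\lambda=2^{cs^3}$, for a large enough absolute constant $c$. It gives a
homomorphism $\varphi:\IZ[\alpha]\to\IFp$ with $p$ in the stated range. With
the constants $\varphi(\alpha_j)$, the circuit computes $f$ over $\IFp$.
\end{proof}

\section{Hard polynomials with easy coefficients}\label{sec:hard}

Proposition~\ref{prop:transfer} is now applied twice: to univariate
polynomials, and then to the permanent.

\subsubsection*{Coefficients in $\PH$}

\begin{thm}\label{thm:ph}
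Assume GRH and fix an integer $k\geq1$. There are univariate polynomials $P_n$
of degree $n^{O(1)}$, with $0/1$ coefficients in
$\mathsf{\Sigma_3^p}\subseteq\PH$, such that for all large $n$ every circuit
for $P_n$ over $\IC$ has size greater than $n^{k+1}$. In particular,
$(P_n)\notin\asize_\IC(n^k)$.
\end{thm}

\begin{proof}
Let $s=n^{k+1}$ and $d=s^5$. A prime and a univariate circuit as in
Proposition~\ref{prop:transfer} can be written down together in $O(s^4)$ bits.
For large $n$, this description can be padded to exactly $d$ bits.

Define $\tau:\{0,1\}^d\to\{0,1\}^{d+1}$ as follows. If $u$ describes an integer
$p\geq2$ and a univariate circuit over $\IZ/p\IZ$, then $\tau(u)$ records which
of the coefficients of $x^0,\dots,x^d$ in its output are nonzero. Otherwise
$\tau(u)=0^{d+1}$. The map $\tau$ is computable in time $n^{O(1)}$, by running
the circuit in the ring $(\IZ/p\IZ)[x]/(x^{d+1})$.

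By the pigeonhole principle, some word is outside the image of $\tau$. Let
$\gamma=\gamma_0\cdots\gamma_d$ be the first such word in lexicographic order,
and set $P_n=\sum_{i=0}^d\gamma_ix^i$. If $n$ is large and $P_n$ had a circuit
of size at most $s$ over $\IC$, Proposition~\ref{prop:transfer} would provide a
word $u$ with $\tau(u)=\gamma$, a contradiction.

Finally, $x^i$ occurs in $P_n$ if and only if $i\leq d$ and
\[
\exists\delta\ \Bigl[\ \delta_i=1\ \wedge\ \forall u\ \bigl(\tau(u)\neq\delta\bigr)
\ \wedge\ \forall\delta'<\delta\ \ \exists u'\ \bigl(\tau(u')=\delta'\bigr)\Bigr],
\]
where $\delta,\delta'\in\{0,1\}^{d+1}$ and $u,u'\in\{0,1\}^d$. This is a
$\mathsf{\Sigma_3^p}$ condition on $(1^n,i)$.
\end{proof}

\subsubsection*{Coefficients in $\MA$}

\begin{cor}\label{cor:ma}
Assume GRH and fix an integer $k\geq1$. There are polynomials
$Q_n(x_1,\dots,x_n)$ of degree $n^{O(1)}$, with $0/1$ coefficients in $\MA$,
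such that $(Q_n)\notin\asize_\IC(n^k)$.
\end{cor}

\begin{proof}
Suppose first that the permanent has no circuits of polynomial size over $\IC$.
Let $Q_n$ be $\per_r$ with $r=\lfloor\sqrt n\rfloor$, written in the first
$r^2$ variables. Its coefficients are in $\P$, since a monomial occurs exactly
when its exponents form a permutation matrix. Circuits of size $O(n^k)$ for
$Q_n$ would be circuits of size $O(r^{2k})$ for $\per_r$, so they do not exist.

Suppose now that $\per_r$ has circuits of size at most $s=r^{O(1)}$ over $\IC$.
We may take $s\geq r^2$. By Proposition~\ref{prop:transfer}, it has circuits of
size at most $8s$ over $\IFp$, for a prime $p>2^{r^2}>r!$ with $r^{O(1)}$ bits.
The permanent of a $0/1$ matrix lies between $0$ and $r!$, so it equals its
residue modulo $p$. Simulating the arithmetic of $\IFp$ therefore computes it
with Boolean circuits of polynomial size, and Theorem~\ref{thm:collapse} gives
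$\PH\subseteq\MA$. We then take $Q_n=P_n(x_1)$, with $P_n$ as in
Theorem~\ref{thm:ph}.
\end{proof}

\end{document}
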